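# A Short Proof of the Quadratic Scaling Law for Activity Detection with a Massive MIMO Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fengler, Haghighatshoar, Jung and Caire showed that random pilots of length $L$ suffice to estimate the large-scale fading coefficients of on the order of $L^2/\log^2(eK_{\rm tot}/L^2)$ active users out of $K_{\rm tot}$ by Non-Negative Least Squares (NNLS). Their proof relies on a restricted isometry theorem for matrices with independent sub-exponential columns, which is established elsewhere by decoupling and chaining. We give a self-contained proof that uses neither technique. We delete the smallest coordinate of an extremal eigenvector of the off-diagonal Gram matrix, and repeat. The cost of each deletion is bounded by an $\ell_2\to\ell_1$ norm, and one union bound controls all these norms. This yields the NNLS guarantee with the same sparsity range, error bound and exponentially small failure probability. We also recover the accompanying restricted isometry theorem and the guarantee for constrained maximum likelihood detection.

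## I. Introduction

In massive random access, a base station serves $K_{\rm tot}$ devices, of which only $K_a$ transmit in a given slot. *Activity Detection* (AD) is the task of finding these devices from the superposition of their pilots. A receiver with many antennas can work with the $L\times L$ covariance matrix of the received signal. This matrix has $L^2$ real degrees of freedom, so one may hope to accommodate far more than $L$ active users.

Fengler, Haghighatshoar, Jung and Caire [1] confirmed this. Their main result [1, Theorem 3] is a uniform error bound for NNLS that holds up to sparsity of order $L^2/\log^2(eK_{\rm tot}/L^2)$. It follows from the Restricted Isometry Property (RIP) of the centered outer products of the pilots [1, Theorem 2]. The same RIP gives a guarantee for constrained Maximum Likelihood (ML) detection [1, Theorem 1].

The difficulty lies in the RIP. The outer products are only sub-exponential, so the deviation probability for one fixed sparse vector is too large for a direct union bound over all supports. The proof in [1], like those of the variants in [2], [3], verifies the hypotheses of a theorem of Adamczak, Litvak, Pajor and Tomczak-Jaegermann [4] by means of a Hanson–Wright inequality. That theorem is proved by decoupling the Gram matrix and approximating sparse vectors by nets at many scales. The extensions to heavier tails in [5], [6] also decouple and chain. The recent bounds of [7] for columns of fixed norm combine decoupling with Talagrand's generic chaining.

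In this work we replace that part of the argument by an elementary inequality. For a real symmetric matrix $\mathbf G$ with zero diagonal and principal submatrices $\mathbf G_S$,

$$
\max_{|S|\le r}\|\mathbf G_S\|_{op}^2\ \le\ 4\sum_{k=1}^{r}\frac1{k^2}\max_{|S|=k}\|\mathbf G_S\|_{2\to1}^2. \tag{1}
$$

For the off-diagonal Gram matrix, $\|\mathbf G_S\mathbf x\|_1$ is controlled by *unweighted* sums of conditionally sub-exponential variables. Markov's inequality then suffices for the union bound. Appendix B contains the whole RIP proof, including the part that earlier proofs import from [4].

Several ingredients come from earlier work.

- Deleting the smallest eigenvector entry is a device from spectral graph theory; see Nikiforov [8, proof of Lemma 4].
- Separating the diagonal of the Gram matrix and closing the estimate by a self-bounding inequality follow [4]. The recursions over the sparsity level in [5], [6] are the closest precedents for (1) that we know.
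- Passing from $\ell_2\to\ell_1$ norms to operator norms of submatrices is familiar from Grothendieck–Pietsch factorization, as in [9], although we do not use that tool.
- The step from the RIP to NNLS combines the positivity argument of [10] with the block decomposition of [11].
- The ML analysis follows the pairwise-error strategy of [12] and [1].

The contribution here is inequality (1) and the resulting proof of the RIP.

### A. Notation

We write $N=K_{\rm tot}$, $[N]=\{1,\dots,N\}$ and

$$
\omega=\log\big(e\max\{1,N/L^2\}\big).
$$

Logarithms are natural, and $c,C,c',c_1,\dots$ are positive universal constants. The Frobenius and operator norms are $\|\cdot\|_F$ and $\|\cdot\|_{op}$, and $\|\mathbf G\|_{2\to1}=\max_{\|\mathbf x\|_2=1}\|\mathbf G\mathbf x\|_1$. Hermitian matrices form a real Euclidean space with $\langle\mathbf U,\mathbf V\rangle=\operatorname{tr}(\mathbf{UV})$.

We use $\binom Nk\le(eN/k)^k$ and the standard volume bound: the unit sphere of $\mathbb R^k$ has a $1/2$-net with at most $5^k$ points. By the triangle inequality, the maximum of a seminorm on the sphere is at most twice its maximum on such a net.

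## II. Problem Formulation

The model is that of [1]. The pilots $\mathbf a_1,\dots,\mathbf a_N$ are independent and uniform on the sphere of radius $\sqrt L$ in $\mathbb C^L$. They form the columns of $\mathbf A$. User $k$ has a large-scale fading coefficient $g_k>0$ and an activity bit $b_k^\circ$, and we put $\gamma_k^\circ=b_k^\circ g_k$.

Given $\mathbf A$, the $M$ antennas observe independent vectors $\mathbf y_1,\dots,\mathbf y_M\sim\mathcal{CN}(0,\boldsymbol\Sigma(\boldsymbol\gamma^\circ))$, where

$$
\boldsymbol\Sigma(\boldsymbol\gamma)=\mathcal A(\boldsymbol\gamma)+\sigma^2\mathbf I_L,
\qquad
\mathcal A(\mathbf v)=\sum_{k=1}^N v_k\mathbf a_k\mathbf a_k^{\sf H},
$$

and $\sigma^2>0$ is the noise variance. The sample covariance is $\widehat{\boldsymbol\Sigma}=M^{-1}\sum_i\mathbf y_i\mathbf y_i^{\sf H}$.

Let $\mathbf X_k$ be $\mathbf a_k\mathbf a_k^{\sf H}$ with its diagonal set to zero, and let $\mathcal X(\mathbf v)=\sum_kv_k\mathbf X_k$. Discarding entries cannot increase the Frobenius norm, so

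$$
\|\mathcal X(\mathbf v)\|_F\le\|\mathcal A(\mathbf v)\|_F. \tag{2}
$$

## III. Recovery Guarantees for Activity Detection

The three theorems of this section are numbered as in [1].

### A. Maximum Likelihood Estimation

Suppose that $K_a\ge1$ and the coefficients $g_k\in[g_{\min},g_{\max}]$ are known. Let $\mathbf b^*$ maximize the likelihood over all binary vectors with exactly $K_a$ ones.

**Theorem 1.** *Let $0<\epsilon<1$, $K_a\le cL^2/\omega^2$ and*

$$
M\ge 8\left(\frac{8g_{\max}\left(5+\frac{K_a}{L}\log\frac{2eN}{K_a}\right)+\frac{\sigma^2}{L}}{g_{\min}}\right)^{2}\log\left(NK_a\frac{1+\epsilon}{\epsilon}\right). \tag{3}
$$

*For each $\mathbf b^\circ$ with $K_a$ ones, $\mathbf b^*=\mathbf b^\circ$ with probability at least $1-\epsilon-e^{-CL}$ over the pilots and the observations.*

*Proof:* See Appendix A. ∎

Since $\log\frac{eN}{2K_a}\ge\log\frac e2>0$, we have

$$
8\left(5+\frac{K_a}L\log\frac{2eN}{K_a}\right)\le C'\max\left\{1,\frac{K_a}L\right\}\log\frac{eN}{2K_a}.
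$$

Thus the antenna condition of [1, Theorem 1], with its constant $\delta$ equal to $1/2$, implies (3).

### B. Non-Negative Least Squares

An NNLS estimate is any

$$
\boldsymbol\gamma^*\in\arg\min_{\boldsymbol\gamma\in\mathbb R_+^N}\|\boldsymbol\Sigma(\boldsymbol\gamma)-\widehat{\boldsymbol\Sigma}\|_F.
$$

The analysis of both estimators rests on the following RIP.

**Theorem 2.** *Let $0<\delta<1$ and $\eta=\delta/1000$, and let $r$ be an integer with $1\le r\le\eta^4L^2/\omega^2$. With probability exceeding $1-e^{-\eta L}$, all $r$-sparse vectors $\mathbf v$ satisfy*

$$
(1-\delta)L^2\|\mathbf v\|_2^2\le\|\mathcal X(\mathbf v)\|_F^2\le(1+\delta)L^2\|\mathbf v\|_2^2. \tag{4}
$$

*Proof:* See Appendix B. ∎

The normalization in [1, Theorem 2] differs from ours by a factor $1+O(1/L)$. Our hypothesis forces $L\ge\eta^{-2}$, so this factor is absorbed by decreasing $\delta$. That theorem therefore follows for all $N\ge L(L-1)$, which includes the range assumed in its proof in [1].

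We now state the main theorem. Let $\sigma_s(\boldsymbol\gamma)_1$ be the $\ell_1$ distance from $\boldsymbol\gamma$ to the set of $s$-sparse vectors.

**Theorem 3.** *There are universal constants $c_1,\dots,c_5>0$ with the following property. Let $s$ be a positive integer with*

$$
s\le c_1\frac{L^2}{\log^2(eN/L^2)}. \tag{5}
$$

*With probability exceeding $1-e^{-c_5L}$ over $\mathbf A$, simultaneously for all $\boldsymbol\gamma^\circ\in\mathbb R_+^N$, all $\widehat{\boldsymbol\Sigma}$ and all $p\in[1,2]$, every NNLS estimate satisfies*

$$
\|\boldsymbol\gamma^*-\boldsymbol\gamma^\circ\|_p\le\frac{c_2}{s^{1-1/p}}\,\sigma_s(\boldsymbol\gamma^\circ)_1+\frac{c_3}{s^{1/2-1/p}}\left(\frac{\sqrt L}{\sqrt s}+c_4\right)\frac DL, \tag{6}
$$

*where $D=\|\widehat{\boldsymbol\Sigma}-\boldsymbol\Sigma(\boldsymbol\gamma^\circ)\|_F$. For $N\ge L^2$ one can take $c_2=c_3=4$ and $c_4=3$.*

*Proof:* See Appendix C. The exceptional range $N\approx L^2/e$, where the denominator in (5) is close to zero, lies outside the proof in [1]. It is treated in Appendix D. ∎

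**Corollary 1.** *Let $s=K_a$ satisfy (5), and fix $\mathbf A$ in the event of Theorem 3. For every nonzero $K_a$-sparse $\boldsymbol\gamma^\circ\ge0$,*

$$
\mathbb E\,\frac{\|\boldsymbol\gamma^*-\boldsymbol\gamma^\circ\|_1}{\|\boldsymbol\gamma^\circ\|_1}\le c_3\,\frac{\sqrt L+c_4\sqrt{K_a}}{\sqrt M}\left(1+\frac{\sigma^2}{\|\boldsymbol\gamma^\circ\|_1}\right).
$$

*Proof:* For $\mathbf y\sim\mathcal{CN}(0,\boldsymbol\Sigma)$ we have $\mathbb E\|\mathbf y\|_2^4=(\operatorname{tr}\boldsymbol\Sigma)^2+\|\boldsymbol\Sigma\|_F^2$. Hence

$$
\mathbb ED^2=\frac{(\operatorname{tr}\boldsymbol\Sigma(\boldsymbol\gamma^\circ))^2}{M}=\frac{L^2(\|\boldsymbol\gamma^\circ\|_1+\sigma^2)^2}{M}.
$$

Apply (6) with $p=1$. ∎

In particular, if $K_a\ge L$ and $\sigma^2/\|\boldsymbol\gamma^\circ\|_1$ stays bounded, the expected relative error vanishes when $K_a/M\to0$. This is the scaling law of [1].

## IV. Conclusion

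The quadratic scaling law for AD can be proved without decoupling, chaining or the Hanson–Wright inequality. In the deletion argument, the step from $k$ columns to $k-1$ contributes a term of order $\log^2(eN/k)$. Summing these terms gives $s\log^2(eN/s)$, and the RIP holds when this sum is small compared with $L^2$.

## Appendix A. Proof of Theorem 1

Apply Theorem 2 with $r=2K_a$ and $\delta=1/2$. We also need a bound on the matrices $\mathbf A_S$ formed by $K_a$ pilots. Put $\tau=5L+K_a\log(2eN/K_a)$. For a fixed unit vector $\mathbf u$, Lemma 2 of Appendix B and Markov's inequality give

$$
\mathbb P\big(\|\mathbf A_S^{\sf H}\mathbf u\|_2^2>2\tau\big)\le2^{K_a}e^{-\tau}.
$$

Take a union bound over $S$ and over a $1/2$-net of the unit sphere of $\mathbb C^L$. Except with probability $25^Le^{-5L}\le e^{-L}$, we obtain $\|\mathbf A_S\|_{op}^2\le8\tau$ for all $S$. Every candidate covariance matrix then has operator norm at most $\Lambda=8g_{\max}\tau+\sigma^2$.

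This bound and the RIP hold together with probability at least $1-2e^{-\eta L}\ge1-e^{-\eta L/2}$, since $L\ge\eta^{-2}$. Fix such an $\mathbf A$.

Let a candidate $\mathbf b$ differ from $\mathbf b^\circ$ in $2j$ positions, and let $\boldsymbol\Sigma$ and $\boldsymbol\Sigma^\circ$ be the corresponding covariances. By (2) and (4),

$$
\|\boldsymbol\Sigma-\boldsymbol\Sigma^\circ\|_F^2\ge jL^2g_{\min}^2.
$$

Set $\overline{\boldsymbol\Sigma}=(\boldsymbol\Sigma+\boldsymbol\Sigma^\circ)/2$ and $\mathbf W=\frac12\overline{\boldsymbol\Sigma}^{-1/2}(\boldsymbol\Sigma-\boldsymbol\Sigma^\circ)\overline{\boldsymbol\Sigma}^{-1/2}$. Then $\mathbf I\pm\mathbf W\succ0$ and $\|\mathbf W\|_F\ge\|\boldsymbol\Sigma-\boldsymbol\Sigma^\circ\|_F/(2\Lambda)$. For the two single-antenna densities $f$ and $f^\circ$, a Gaussian integral gives

$$
\rho:=\int\sqrt{ff^\circ}
=\frac{\sqrt{\det\boldsymbol\Sigma\,\det\boldsymbol\Sigma^\circ}}{\det\overline{\boldsymbol\Sigma}}
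=\sqrt{\det(\mathbf I-\mathbf W^2)}
\le e^{-\|\mathbf W\|_F^2/2}
\le\exp\left(-\frac{jL^2g_{\min}^2}{8\Lambda^2}\right).
$$

Apply Markov's inequality to the square root of the likelihood ratio. It shows that $\mathbf b$ is at least as likely as $\mathbf b^\circ$ with probability at most $\rho^M$. There are at most $(NK_a)^j$ candidates for each $j$. By (3), the error probability given $\mathbf A$ is therefore at most $\sum_{j\ge1}(\epsilon/(1+\epsilon))^j=\epsilon$. ∎

## Appendix B. Proof of the RIP, Theorem 2

We begin with the deterministic inequality (1).

**Lemma 1 (Deletion).** *Let $\mathbf G$ be real symmetric with zero diagonal, and let $\beta_k=\max_{|S|=k}\|\mathbf G_S\|_{2\to1}$. Every nonempty $S$ satisfies*

$$
\|\mathbf G_S\|_{op}^2\le4\sum_{k=1}^{|S|}(\beta_k/k)^2.
$$

*Proof:* We use induction on $k=|S|$. For $k=1$ the left side is zero.

Let $k\ge2$ and $\lambda=\|\mathbf G_S\|_{op}$. After replacing $\mathbf G$ by $-\mathbf G$ if necessary, there is a unit vector $\mathbf x$ with $\mathbf G_S\mathbf x=\lambda\mathbf x$. Choose $i\in S$ with $|x_i|$ minimal. Then

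$$
\lambda|x_i|\le\|\mathbf G_S\mathbf x\|_1/k\le\beta_k/k.
$$

The vector $\mathbf z=\mathbf x-x_i\mathbf e_i$ has norm at most one and is supported on $S\setminus\{i\}$. Since $G_{ii}=0$,

$$
\mu:=\|\mathbf G_{S\setminus\{i\}}\|_{op}\ge\mathbf z^{\sf T}\mathbf G_S\mathbf z=\lambda-2\lambda x_i^2.
$$

Consequently $\lambda^2-\mu^2\le2\lambda(\lambda-\mu)\le4\lambda^2x_i^2\le4(\beta_k/k)^2$. ∎

The next statement takes the place of the theorem imported from [4].

**Theorem 4.** *Let $\mathbf X_1,\dots,\mathbf X_N$ be any independent random vectors in a real Euclidean space such that $\|\mathbf X_k\|\le L$ and*

$$
\mathbb E\exp\big(|\langle\mathbf X_k,\mathbf U\rangle|/2\big)\le e\qquad\text{whenever }\|\mathbf U\|\le1. \tag{7}
$$

*Put $G_{ij}=\langle\mathbf X_i,\mathbf X_j\rangle$ for $i\ne j$, and $G_{ii}=0$. Let $r\in[N]$ and $t>0$ satisfy*

$$
\theta:=\frac{16}L\left(\sqrt r\,\log\frac{e^7N}r+2t\right)<1.
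$$

*Then, with probability at least $1-e^{-t}/3$,*

$$
h:=\max_{|S|\le r}\|\mathbf G_S\|_{op}\le\frac{\theta}{1-\theta}L^2.
$$

*Proof:* Define the random variable $B=\sqrt{L^2+h}$. Expanding the square shows that $\|\sum_jx_j\mathbf X_j\|\le B$ for every $r$-sparse $\mathbf x$ with $\|\mathbf x\|_2\le1$.

Fix $S$ of size $k\le r$ and a unit vector $\mathbf x\in\mathbb R^S$. For $i\in S$, let $\mathbf U_i^-$ and $\mathbf U_i^+$ be the unit vectors in the directions of

$$
\sum_{j\in S,\ j<i}x_j\mathbf X_j\qquad\text{and}\qquad\sum_{j\in S,\ j>i}x_j\mathbf X_j.
$$

If a sum vanishes, take the corresponding vector to be zero. Put $Z^\pm=\sum_{i\in S}|\langle\mathbf X_i,\mathbf U_i^\pm\rangle|$. Both displayed sums have norm at most $B$, so for every realization

$$
\|\mathbf G_S\mathbf x\|_1\le B\,(Z^-+Z^+). \tag{8}
$$

The vector $\mathbf U_i^-$ depends only on the $\mathbf X_j$ with $j<i$. Integrating out the $\mathbf X_i$ from the largest index to the smallest, and using (7) each time, gives $\mathbb Ee^{Z^-/2}\le e^k$. The opposite order gives $\mathbb Ee^{Z^+/2}\le e^k$. By the Cauchy–Schwarz and Markov inequalities,

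$$
\mathbb P(Z^-+Z^+>4\tau_k)\le e^{k-\tau_k},\qquad\text{where }\tau_k:=k\log\frac{e^5N}k+t.
$$

Take a union bound over $k\le r$, over all $S$ of size $k$, and over $\mathbf x$ in a fixed $1/2$-net of the unit sphere of $\mathbb R^S$. The total failure probability is at most

$$
\sum_{k=1}^r\left(\frac{5eN}k\right)^ke^{k-\tau_k}=e^{-t}\sum_{k=1}^r\left(\frac5{e^3}\right)^k\le\frac{e^{-t}}3.
$$

Outside this event, (8) and the net bound give $\beta_k\le8B\tau_k$ for all $k\le r$.

Write $\tau_k/k=\log(e^5N/r)+\log(r/k)+t/k$. We have

$$
\sum_{k=1}^r\log^2\frac rk\le\int_0^r\log^2\frac ru\,du=2r
\qquad\text{and}\qquad
\sum_{k\ge1}\frac1{k^2}<4.
$$

Lemma 1 and the triangle inequality in $\mathbb R^r$ now yield

$$
h\le16B\Big(\sum_{k=1}^r(\tau_k/k)^2\Big)^{1/2}
\le16B\left(\sqrt r\,\log\frac{e^5N}r+\sqrt{2r}+2t\right)
\le\theta LB\le\theta(L^2+h).
$$

Solving for $h$ completes the proof. ∎

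It remains to check (7) for the pilots. We use the usual comparison with a Gaussian vector.

**Lemma 2.** *Let $\mathbf a$ be uniform on the sphere of radius $\sqrt L$ in $\mathbb C^L$. For every unit vector $\mathbf u$ and every traceless Hermitian $\mathbf U$ with $\|\mathbf U\|_F\le1$,*

$$
\mathbb Ee^{|\mathbf u^{\sf H}\mathbf a|^2/2}\le2
\qquad\text{and}\qquad
\mathbb Ee^{|\mathbf a^{\sf H}\mathbf U\mathbf a|/2}\le e.
$$

*Proof:* Write $\mathbf z\sim\mathcal{CN}(0,\mathbf I_L)$ as $\sqrt R\,\mathbf a$, where $R$ is independent of $\mathbf a$ and $\mathbb ER=1$. For Hermitian $\mathbf V\prec\mathbf I$, Jensen's inequality in $R$ gives

$$
\mathbb Ee^{\mathbf a^{\sf H}\mathbf V\mathbf a}\le\mathbb Ee^{\mathbf z^{\sf H}\mathbf V\mathbf z}=\det(\mathbf I-\mathbf V)^{-1}.
$$

The choice $\mathbf V=\mathbf u\mathbf u^{\sf H}/2$ proves the first claim. For $\mathbf V=\pm\mathbf U/2$, apply $-\log(1-x)\le x+x^2$, valid for $|x|\le1/2$, to the eigenvalues. This bounds the right side by $e^{1/4}$. The second claim follows because $2e^{1/4}<e$. ∎

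*Proof of Theorem 2:* We may assume $r\le N$. The $\mathbf X_k$ of Section II lie in the space of Hermitian matrices with zero diagonal. For $\mathbf U$ in this space, $\langle\mathbf X_k,\mathbf U\rangle=\mathbf a_k^{\sf H}\mathbf U\mathbf a_k$, so Lemma 2 gives (7). Moreover,

$$
\|\mathcal X(\mathbf v)\|_F^2=\sum_k|v_k|^2\|\mathbf X_k\|_F^2+\mathbf v^{\sf H}\mathbf G\mathbf v,
\qquad
\|\mathbf X_k\|_F^2=L^2-\sum_i|a_{k,i}|^4\le L^2. \tag{9}
$$

*Off-diagonal part.* Put $y=\sqrt r/L\le\eta^2/\omega$. Since $y\log(1/y)\le\sqrt y$,

$$
y\log\frac{e^7N}r\le7y\omega+2y\log\frac1y\le7\eta^2+2\eta\le9\eta.
$$

With $t=\eta L$ we get $\theta\le176\eta\le\delta/3$. By Theorem 4, $h\le\delta L^2/2$ except with probability $e^{-\eta L}/3$.

*Diagonal part.* Since $r\ge1$, we have $1\le\omega\le\eta^2L$, and hence $\log L\le\sqrt L\le\eta L$. By Lemma 2, the probability that some $|a_{k,i}|^2$ exceeds $\delta L/2$ is at most

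$$
2NLe^{-\delta L/4}\le L^3e^{\omega-250\eta L}\le e^{-246\eta L}.
$$

Otherwise $\sum_i|a_{k,i}|^4\le\delta L^2/2$ for every $k$.

Inserting both bounds in (9) gives (4). As $\eta L\ge1$, the two failure probabilities sum to less than $e^{-\eta L}$. ∎

## Appendix C. Proof of the NNLS Guarantee, Theorem 3

Put $\mathbf v=\boldsymbol\gamma^*-\boldsymbol\gamma^\circ$ and $\sigma_s=\sigma_s(\boldsymbol\gamma^\circ)_1$. Because $\boldsymbol\gamma^\circ$ is feasible, $\|\mathcal A(\mathbf v)\|_F\le2D$. Taking the trace gives

$$
L\Big|\sum_kv_k\Big|=|\operatorname{tr}\mathcal A(\mathbf v)|\le2\sqrt L\,D.
$$

The negative part $v_k^-=\max\{-v_k,0\}$ is at most $|v_k|$, and it is at most $\gamma_k^\circ$ because $\gamma^*_k\ge0$. Use the first bound on the $s$ largest coordinates of $\boldsymbol\gamma^\circ$ and the second elsewhere. This gives

$$
\|\mathbf v\|_1=\sum_kv_k+2\sum_kv_k^-\le\frac{2D}{\sqrt L}+2\sqrt s\,\|\mathbf v\|_2+2\sigma_s. \tag{10}
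$$

Assume $|\log(eN/L^2)|\ge1/4$, as is the case whenever $N\ge L^2$. Then (5) implies $s\le16c_1L^2/\omega^2$. For small enough $c_1$, Theorem 2 applies with $\delta=1/2$ and $r=144s$. We work on its event.

Sort the coordinates of $\mathbf v$ by decreasing magnitude and split them into consecutive blocks $\mathbf v^0,\mathbf v^1,\dots$ of size $r$, the last possibly shorter. For $j\ge1$ we have $\|\mathbf v^j\|_2\le\|\mathbf v^{j-1}\|_1/\sqrt r$. By (4),

$$
\|\mathbf v^0\|_2\le\frac{\sqrt2}L\|\mathcal X(\mathbf v^0)\|_F\le\frac{\sqrt2}L\|\mathcal X(\mathbf v)\|_F+\sqrt3\sum_{j\ge1}\|\mathbf v^j\|_2.
$$

Adding the remaining blocks and using (2), we obtain

$$
\|\mathbf v\|_2\le\frac{2\sqrt2\,D}L+\frac{1+\sqrt3}{\sqrt r}\|\mathbf v\|_1\le\frac{3D}L+\frac{\|\mathbf v\|_1}{4\sqrt s}. \tag{11}
$$

Substitute (11) into (10), and then the result back into (11):

$$
\|\mathbf v\|_1\le E:=4\sigma_s+\frac{4D}{\sqrt L}+\frac{12\sqrt s\,D}L,
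\qquad
\|\mathbf v\|_2\le\frac E{\sqrt s}.
$$

Hölder's inequality gives

$$
\|\mathbf v\|_p\le\|\mathbf v\|_1^{2/p-1}\|\mathbf v\|_2^{2-2/p}\le s^{1/p-1}E. \tag{12}
$$

This is (6) with $c_2=c_3=4$ and $c_4=3$. ∎

## Appendix D. The Exceptional Range in Theorem 3

The proofs in [1]–[3] assume that $N$ is at least the number of rows of the centered measurement matrix. The statement of [1, Theorem 3] has no such restriction, so we also treat the remaining case $|\log(eN/L^2)|<1/4$. Here $N<L^2/2$.

It suffices to show that, with probability exceeding $1-e^{-cL}$,

$$
\|\mathcal A(\mathbf v)\|_F\ge c'L\|\mathbf v\|_2\qquad\text{for all }\mathbf v\in\mathbb R^N. \tag{13}
$$

Indeed, the NNLS error then satisfies $\|\mathbf v\|_2\le2D/(c'L)$. Inequality (10) and the interpolation in (12) give (6) with other universal constants.

For bounded $L$ there are finitely many pairs $(L,N)$. A nonzero Hermitian form vanishes only on a null subset of the sphere, so the matrices $\mathbf a_k\mathbf a_k^{\sf H}$ are almost surely linearly independent. A small enough $c'$ therefore gives (13) with the required probability. From now on let $L$ be large.

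In this appendix only, we use concentration on the sphere [13, Theorem 5.1.4]: a $K$-Lipschitz function $f$ of a pilot satisfies $\mathbb P(|f-\mathbb Ef|>u)\le2e^{-cu^2/K^2}$.

Fix an integer $q$ with $144/\sqrt q\le1/129$. Partition $[N]$ into at most $q$ blocks of size at most $L^2/q$. For a block $J$, condition on the pilots outside $J$. Within the Hermitian matrices with zero diagonal, let $P$ be the orthogonal projection onto the orthogonal complement of $\{\mathbf X_k:k\notin J\}$. Its rank is at least $L(L-1)-N\ge L^2/3$.

For a unit $\mathbf U$ in this space, invariance under coordinate phases gives

$$
\mathbb E\langle\mathbf X_k,\mathbf U\rangle^2=\mathbb E|a_{k,1}a_{k,2}|^2=\frac L{L+1}\ge\frac34.
$$

Thus $\mathbb E\|P\mathbf X_k\|_F^2\ge L^2/4$ for $k\in J$. Since $\|P\mathbf X_k\|_F\le L$, it follows that $\mathbb E\|P\mathbf X_k\|_F\ge L/4$. This norm is a $2\sqrt L$-Lipschitz function of $\mathbf a_k$, so it is at least $L/8$ except with probability $2e^{-cL}$.

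The vectors $P\mathbf X_k$, $k\in J$, satisfy the hypotheses of Theorem 4. Apply it with both $N$ and $r$ replaced by $|J|$, and with $t=L/\sqrt q$. Then $\theta\le144/\sqrt q$, so $h\le L^2/128$ except with probability $e^{-L/\sqrt q}$. On these events, every $\mathbf v$ satisfies

$$
\|\mathcal A(\mathbf v)\|_F^2\ge\Big\|\sum_{k\in J}v_kP\mathbf X_k\Big\|_F^2\ge\left(\frac1{64}-\frac1{128}\right)L^2\sum_{k\in J}v_k^2.
$$

Summing over the blocks proves (13) with $c'=(128q)^{-1/2}$. The total failure probability is at most $2Ne^{-cL}+qe^{-L/\sqrt q}$, which is less than $e^{-c''L}$ for large $L$. ∎

## References

[1] A. Fengler, S. Haghighatshoar, P. Jung, and G. Caire, "Non-Bayesian activity detection, large-scale fading coefficient estimation, and unsourced random access with a massive MIMO receiver," arXiv:1910.11266.

[2] A. Fengler and P. Jung, "On the restricted isometry property of centered self Khatri-Rao products," arXiv:1905.09245.

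[3] F. Jaensch and P. Jung, "Robust recovery of sparse nonnegative weights from mixtures of positive-semidefinite matrices," arXiv:2003.12005.

[4] R. Adamczak, A. E. Litvak, A. Pajor, and N. Tomczak-Jaegermann, "Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling," *Constr. Approx.*, vol. 34, pp. 61–88, 2011.

[5] O. Guédon, A. E. Litvak, A. Pajor, and N. Tomczak-Jaegermann, "On the interval of fluctuation of the singular values of random matrices," arXiv:1509.02322.

[6] K. Tikhomirov, "Sample covariance matrices of heavy-tailed distributions," arXiv:1606.03557.

[7] T. Diao, X. Hu, V. V. Ulyanov, and H. Wang, "Uniform concentration for $\alpha$-subexponential random operators," arXiv:2603.09487.

[8] V. Nikiforov, "A spectral condition for odd cycles in graphs," arXiv:0707.4499.

[9] E. Rebrova and R. Vershynin, "Norms of random matrices: local and global problems," *Adv. Math.*, vol. 324, pp. 40–83, 2018.

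[10] R. Kueng and P. Jung, "Robust nonnegative sparse recovery and the nullspace property of 0/1 measurements," arXiv:1603.07997.

[11] E. J. Candès, J. Romberg, and T. Tao, "Stable signal recovery from incomplete and inaccurate measurements," *Comm. Pure Appl. Math.*, vol. 59, pp. 1207–1223, 2006.

[12] S. Khanna and C. R. Murthy, "On the support recovery of jointly sparse Gaussian sources using sparse Bayesian learning," arXiv:1703.04930.

[13] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.
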